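\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\BOREL}{\mathsf{BOREL}}
\newcommand{\BAIRE}{\mathsf{BAIRE}}
\newcommand{\FFIID}{\mathsf{FFIID}}

\begin{document}

\title{Orbit Forcing and Finitary Factors of I.I.D.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a locally checkable labeling problem on $\Z^d$, $d\geq 2$, which is solved by a finitary factor of an i.i.d.\ process but has no Baire measurable solution on some free action, and hence no Borel solution on the free part of the shift. This answers questions of Greb\'ik and Rozho\v{n} and of Berlow, Bernshteyn, Lyons and Weilacher. The coding radius has all moments of order less than $1$, which in dimension two is best possible.
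\end{abstract}

\maketitle

\section{Introduction}

This paper compares two notions of a constructive solution to a local problem on the grid $\Z^d$, such as finding a proper coloring or a perfect matching. In descriptive set theory one asks for a Borel, or just Baire measurable, solution on every free Borel action of $\Z^d$ on a Polish space. The problems which have one form the classes $\BOREL(\Z^d)\subseteq\BAIRE(\Z^d)$. In probability one gives the sites independent random inputs and asks for an equivariant rule by which each site almost surely finds its label after looking a finite distance $R$. Such a rule is a \emph{finitary factor of i.i.d.}, $R$ is its \emph{coding radius}, and the corresponding class is $\FFIID(\Z^d)$.

The constructions used in the two subjects are very similar. The finitary $3$-coloring of Holroyd, Schramm and Wilson \cite{HSW} and the Borel $3$-coloring of Gao, Jackson, Krohne and Seward \cite{GJKS2} both work outward through a nested family of finite regions, known as a toast. Greb\'ik and Rozho\v{n} studied this similarity systematically. The first open question in \cite[\S 8]{GR} is whether two of their classes, $\mathsf{LAZY\ RTOAST}$ and $\mathsf{LAZY\ TOAST}$, coincide, and they point out that this would give $\FFIID\subseteq\BOREL$. Later Berlow, Bernshteyn, Lyons and Weilacher \cite{BBLW} proved that every problem in $\FFIID(\Gamma)$ has a Baire measurable solution on the free part $F(2^\Gamma)$ of the shift, with its usual topology. For free groups $\Gamma$ this yields $\FFIID(\Gamma)\subseteq\BAIRE(\Gamma)$. They asked how the two classes are related for $\Z^d$, where no inclusion had been ruled out.

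We show that a finitary solution need not give a Baire measurable one. Call a continuous action of $\Z^2$ on a nonempty compact metric space \emph{totally minimal} if every nonzero element acts as a minimal homeomorphism. A free example is the action on $\R/\Z$ by two rotations whose angles, together with $1$, are rationally independent.

\begin{thm}\label{main1}
There is a locally checkable labeling problem $\Pi$ on $\Z^2$ with the following properties.
\begin{enumerate}
\item[\rm (1)] $\Pi$ has no Baire measurable solution on any totally minimal action.
\item[\rm (2)] $\Pi$ has a finitary solution such that, for some $C$ and all large $r$,
\[
\Pr(R>r)\leq \frac1r\exp\bigl(C\sqrt{\log r}\,\log\log r\bigr).
\]
\end{enumerate}
\end{thm}

The example passes to larger groups.

\begin{cor}\label{main2}
Let $\Gamma$ be a finitely generated group containing $\Z^2$, for instance $\Z^d$ with $d\geq2$. Then $\FFIID(\Gamma)\not\subseteq\BAIRE(\Gamma)$. In particular, some problem in $\FFIID(\Gamma)$ has no Borel solution on $F(2^\Gamma)$.
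\end{cor}

So the question of Greb\'ik and Rozho\v{n} has a negative answer. On the other hand, their speedup results show that a finitary solution with a sufficiently light tail does give a Borel solution. Theorem~\ref{main1} determines the critical moment in the plane.

\begin{thm}\label{main3}
For $\theta>0$ the following are equivalent.
\begin{enumerate}
\item[\rm (1)] Every locally checkable labeling problem on $\Z^2$ having a finitary solution with $\E R^\theta<\infty$ is in $\BOREL(\Z^2)$.
\item[\rm (2)] Every such problem is in $\BAIRE(\Z^2)$.
\item[\rm (3)] $\theta\geq1$.
\end{enumerate}
\end{thm}

Part (1) of Theorem~\ref{main1} rests on the orbit forcing of Gao, Jackson, Krohne and Seward \cite[\S 3]{GJKS}. Their idea is to take a point which is generic in a minimal flow. Any finite piece of a Borel labeling of its orbit is forced by an open set, and by compactness the orbit returns to that set with bounded gaps. In a totally minimal flow this happens along every line. Hence a feature which is absent somewhere cannot persist along arbitrarily long straight segments.

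Long straight edges are also the obstruction in the theorem on rectangular marker regions in \cite[\S 5]{GJKS}. The closest earlier result to ours is the problem of \cite{BBLW}, built from nested rectangles, which has measurable solutions and is not in $\BAIRE(\Z^d)$. We take from that example the use of a $2$-coloring to force regions of unbounded size. Rectangles, however, are too rigid for finitary factors as well, and that problem is not in $\FFIID(\Z^d)$.

We let the regions have flexible boundaries, and ask only for a straight segment inside each region, whose length tends to infinity very slowly with the size of the region. A random construction leaves room for such segments by chance, while a generic orbit has no room for long ones. The difficulty is to impose this requirement by local rules that can be obeyed in the thin gaps between the regions already built. We use two counters whose digits travel on separate flexible wires. Flexible wires were used in subshifts of finite type by Gangloff and Sablik \cite{GS}, and paths avoiding a hierarchy of elongated obstacles appear in work of Hochman \cite{Ho}. The scale-by-scale organization of the random construction follows \cite{HSW,GR}.

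\section{Preliminaries}

We collect here the definitions and the coordinates used below.

\subsection{Labeling problems and finitary solutions}
A \emph{locally checkable labeling problem} on a finitely generated group $\Gamma$ consists of a finite set $\Lambda$ of labels, a finite window $W\subseteq\Gamma$, and a set $\mathcal A\subseteq\Lambda^W$. A \emph{solution} on an action of $\Gamma$ on $X$ is a map $F\colon X\to\Lambda$ with $(F(w\cdot x))_{w\in W}\in\mathcal A$ for all $x$. A solution on $\Gamma$ is a solution on the left translation action.

Give $[0,1]^\Gamma$ the product of Lebesgue measures and the shift action $(\gamma\cdot\omega)(\delta)=\omega(\delta\gamma)$. A \emph{finitary solution} is a measurable $F\colon[0,1]^\Gamma\to\Lambda$ which satisfies the constraint almost everywhere and has the following property. There are increasing Borel sets $\Omega_r$ with conull union and Borel maps $F_r$, both depending only on the coordinates in the ball of radius $r$, such that $F=F_r$ almost everywhere on $\Omega_r$. The \emph{coding radius} is $R(\omega)=\min\{r:\omega\in\Omega_r\}$. The definition in \cite{BBLW} treats null sets more strictly, and our example satisfies it too (Remark~\ref{rem:null}). We use the input at each site as a countable supply of independent biased coins.

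\subsection{The diagonal grid}
We identify $\Z^2$ with the lattice
\[
V=\{(t,s)\in\Z^2: t+s\text{ is even}\}\subseteq\R^2
\]
and call $t$ the \emph{time}. From a vertex $(t,s)$ there is a \emph{rising} edge to $(t+1,s+1)$ and a \emph{falling} edge to $(t+1,s-1)$. The edges between two consecutive times form a \emph{column}, ordered from bottom to top. The \emph{faces} of this grid are centered at the integer points with $t+s$ odd. We label edges and faces, with the understanding that the vertex $(t,s)$ stores the labels of its two outgoing edges and of the face centered at $(t+1,s)$.

A \emph{path} is a real function, defined on $\R$ or on an interval, whose graph is a union of edges. Two paths can cross only at a vertex. So the maximum and the minimum of two paths are paths.

\section{Orbit Forcing and Total Recurrence}\label{sec:forcing}

In this short section we put the recurrence argument of \cite[\S 3]{GJKS} in the form we need.

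\begin{defn}
Let $y\in\Lambda^{\Z^2}$. A set $A\subseteq\Z^2$ is \emph{local} for $y$ if there is a finite $B\subseteq \Z^2$ such that the pattern $(y(p+b))_{b\in B}$ determines whether $p\in A$. We call $y$ \emph{totally recurrent} if for every nonempty local $A$ and every nonzero $v\in\Z^2$ there is an $n$ such that $A$ meets $\{p,p+v,\dots,p+nv\}$ for all $p\in\Z^2$.
\end{defn}

The conditions of the orbit forcing of a point are the open sets meeting its orbit, ordered by inclusion. In a minimal flow these are all the nonempty open sets, so a statement about generic points is a statement about comeager many points.

\begin{thm}\label{thm:generic}
Let $\Z^2$ act totally minimally on $X$, and let $F\colon X\to\Lambda$ be Baire measurable. For comeager many $x$, the labeling $y(p)=F(p\cdot x)$ is totally recurrent.
\end{thm}

\begin{proof}
Fix an invariant comeager $X_0\subseteq X$ such that the restriction of $F$ to $X_0$ is continuous, and let $x\in X_0$. Let $A$ be local for $y$ and let $q\in A$. Some open $U\ni q\cdot x$ forces the pattern seen at $q$, in the sense that all points of $U\cap X_0$ see that pattern. Thus $p\cdot x\in U$ implies $p\in A$. If $v\neq0$, then the sets $(-jv)\cdot U$ for $j\geq0$ cover $X$, because $v$ acts minimally. By compactness those with $j\leq n$ cover $X$ for some $n$, and this $n$ is as required.
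\end{proof}

\section{The Lens Problem}\label{sec:lens}

We now define a problem $\Pi_M$ for each integer $M\geq2$ and show that it has no totally recurrent solution. The value of $M$ will be fixed in Section~\ref{sec:finitary}.

Informally, the regions are bounded by pairs of moving brackets. An opening bracket emits a token $\alpha$ at every step. These tokens must be counted on digits $a_j$, and each new digit comes with a token $\beta$ to be counted on digits $b_j$. The digits $b_j$ can be erased only by a letter $\rho$, which the bracket emits once and which moves in a straight line.

The alphabet has \emph{opening brackets} $\langle_\epsilon,\langle^*_\epsilon$ and \emph{closing brackets} $\rangle_\epsilon,\rangle^*_\epsilon$, where $\epsilon\in\Z/2$ is the \emph{charge}. The other letters are of ten \emph{sorts}: the five sorts
\[
\{\alpha\},\quad\{\beta\},\quad\{\rho\},\quad\{a_0,\dots,a_M\},\quad\{b_0,\dots,b_M\},
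\]
and a barred copy of each. The subscript of $a_j$ or $b_j$ is its \emph{load}. The \emph{mirror image} of a word is obtained by reversing it, exchanging opening with closing brackets, and exchanging barred with unbarred letters. A \emph{move} is one of the following replacements of a subword, or its mirror image. Here $\varnothing$ is the empty word.
\begin{enumerate}
\item[(M1)] $\varnothing\to\langle^*_\epsilon\,\rangle^*_\epsilon$ \ and \ $\langle_\epsilon\,\rangle_\epsilon\to\varnothing$.
\item[(M2)] $\langle^*_\epsilon\to\langle_\epsilon\,\rho$ \ and \ $\rho\to\varnothing$.
\item[(M3)] $\varnothing\to\beta a_0$, \ $a_j\to\varnothing$, \ $\varnothing\to b_0$ \ and \ $\rho b_j\to\rho$.
\item[(M4)] $\alpha a_j\to a_{j+1}$ \ and \ $\beta b_j\to b_{j+1}$, for $j<M$.
\item[(M5)] $a_ia_j\to a_0a_{j+1}$ \ and \ $b_ib_j\to b_0b_{j+1}$, for $j<M$.
\item[(M6)] $xx'\to x'x$, if $x$ and $x'$ are non-bracket letters of different sorts.
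\end{enumerate}
In (M5) we say that the first letter \emph{carries} to the second.

\begin{defn}
A solution of $\Pi_M$ assigns to each edge a word of length at most $24$, read from bottom to top, and to each face $z$ a bit $c(z)\in\Z/2$. The \emph{incoming word} of a vertex is the concatenation, from bottom to top, of the words on its two incoming edges. The \emph{outgoing word} is defined likewise. We require the following.
\begin{enumerate}
\item[(L1)] At each vertex, insert $\alpha$ just after every opening bracket of the incoming word and $\bar\alpha$ just before every closing bracket. The outgoing word can be obtained from the result by finitely many moves.
\item[(L2)] The letter $\rho$ occurs only on rising edges, and never on two successive rising edges of one column. The same holds for $\bar\rho$ and falling edges.
\item[(L3)] If the faces $z,z'$ share an edge, then $c(z)+c(z')+1$ is the sum of the charges of the brackets on that edge.
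\end{enumerate}
\end{defn}

Only finitely many pairs of words can occur in (L1). For the rest of this section we fix a sequence of moves for each allowed pair, and let $C$ bound the lengths of these sequences. Given a solution on $V$, we can then follow each occurrence of a letter forward and backward in time. A letter keeps its identity when its load changes or it loses a star. We call its whole history a \emph{wire}. No wire ever passes a bracket, and two wires of the same sort never pass each other. At a given time only finitely many vertices affect the word between two given brackets, so we may regard that word as evolving by one insertion or move at a time.

\begin{lemma}\label{lem:counter}
Suppose $N$ linearly ordered counters have loads in $\{0,\dots,M\}$. A step increases one load by $1$, and may also reset the load of one earlier counter to $0$. Then fewer than $(M+1)^N$ steps are possible.
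\end{lemma}

\begin{proof}
In a finite sequence of steps, let $I_j$ be the number of increases of counter $j$. This counter is reset at most $\sum_{l>j}I_l$ times, so $I_j\leq M(1+\sum_{l>j}I_l)$. Hence $1+\sum_{l\geq j}I_l\leq(M+1)(1+\sum_{l>j}I_l)$, and the lemma follows by induction.
\end{proof}

A finite word is \emph{balanced} if its brackets are correctly matched in the usual sense, ignoring stars and charges.

\begin{lemma}\label{lem:stretch}
For all $K$ and $\ell$ there is $T(K,\ell)$ with the following property. Consider a solution in which no $\rho$-wire visits more than $K$ vertices. Let $\gamma$ be an opening bracket wire and $\gamma'$ a bracket wire above it, and consider a finite period during which both exist. Suppose the word between them is initially balanced, and has length at most $\ell$ at the start and at the end of the period. Then $\gamma$ emits at most $T(K,\ell)$ letters $\alpha$ during the period. The mirror statement also holds.
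\end{lemma}

\begin{proof}
The word between $\gamma$ and $\gamma'$ stays balanced. Call a non-bracket letter of this word \emph{exposed} if no matched pair of the word encloses it. Pairs are created and deleted only with nothing between them, so a wire is exposed either at all times or never. In a move (M3)--(M5), either all the letters involved are exposed or none is.

An exposed $\rho$-wire is present at the start or is created by $\gamma$, and $\gamma$ can create only one. So there are at most $\ell+1$ of them, and each erases at most $CK$ wires. An exposed $b$-wire is erased by one of these or is present at the end. Hence at most $N_1=\ell+(\ell+1)CK$ exposed $b$-wires exist during the period.

Since these wires do not pass each other, they have a linear order which agrees at all times with the order of those present: insert each new wire at a suitable place when it is created. By Lemma~\ref{lem:counter} they absorb at most $(M+1)^{N_1}$ letters $\beta$. So at most $\ell+(M+1)^{N_1}$ exposed letters $\beta$ are created. Each new $a$-wire comes with a $\beta$, so at most $N_2=2\ell+(M+1)^{N_1}$ exposed $a$-wires exist during the period. By Lemma~\ref{lem:counter} again they absorb at most $(M+1)^{N_2}$ letters $\alpha$. The letters emitted by $\gamma$ are exposed, so we may take $T(K,\ell)=\ell+(M+1)^{N_2}$.
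\end{proof}

\begin{thm}\label{thm:nosol}
No solution of $\Pi_M$ on $V$ is totally recurrent.
\end{thm}

\begin{proof}
Suppose we have a totally recurrent solution. By (L2) some rising edge does not contain $\rho$, and some falling edge does not contain $\bar\rho$. Recurrence in the directions $(1,1)$ and $(1,-1)$ gives a $K$ such that no $\rho$-wire or $\bar\rho$-wire visits more than $K$ vertices.

Consider two brackets which are created together. The word between them is balanced as long as both exist. It therefore cannot begin with a closing bracket or end with an opening one, so neither bracket can be deleted except together with the other. If they are deleted, we call the pair a \emph{lens}. By Lemma~\ref{lem:stretch} a lens lasts at most $T(K,0)$ units of time. Every bracket wire which is not part of a lens is infinite. Consequently, whether a bracket wire is infinite can be read from the labels within a bounded distance of any of its vertices.

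We claim that there are no infinite bracket wires. The set of vertices at which one is created is local. If it were nonempty, then by recurrence an $n\times n$ box would contain at least a constant times $n^2$ such vertices for large $n$. All these wires must leave the box, but only $O(n)$ wires can do so. Hence no infinite bracket wire is created, and in the same way none is deleted.

Now let $\gamma$ be an infinite bracket wire. We assume it is an opening bracket, the other case being the mirror image. By recurrence in the direction $(0,2)$ there is an $n$ such that, among any $n$ consecutive edges of any column, one contains an infinite bracket wire. These wires exist at all times and keep their order. Let $\gamma'$ be the next one above $\gamma$. Every bracket between $\gamma$ and $\gamma'$ belongs to a lens, and its partner also lies between $\gamma$ and $\gamma'$ since the two were created next to each other. So in every column the word between $\gamma$ and $\gamma'$ is balanced and has length at most $24(n+1)$. As $\gamma$ emits an $\alpha$ at every step, this contradicts Lemma~\ref{lem:stretch}. The claim is proved.

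Thus all brackets belong to lenses of bounded size. Say that a lens \emph{encloses} the faces lying between its two paths. Let $c'(z)$ be $c(z)$ plus the sum of the charges of the lenses enclosing $z$. A lens encloses exactly one of two adjacent faces if and only if exactly one of its brackets lies on their common edge. So by (L3), $c'$ differs on any two adjacent faces. It follows that $c'$ takes both values and is invariant under translation by $(0,2)$. But $c'(z)$ is determined by the labels within a bounded distance of $z$. This contradicts recurrence in the direction $(0,2)$.
\end{proof}

Theorems~\ref{thm:generic} and \ref{thm:nosol} give part (1) of Theorem~\ref{main1} for every $\Pi_M$.

\section{Road Networks and Frames}\label{sec:frames}

This section supplies the geometry for the finitary solution. At each scale we cut the plane into parallelograms by a random network of segments. In each sufficiently wide parallelogram we then find paths for the brackets and the digits which stay close to all the earlier networks. All constants in this section are absolute.

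For $i\geq0$ put
\[
H_i=2^{i(i+1)/2},\qquad \sigma_i=4^{-i},\qquad L_i=H_i/\sigma_i .
\]
Given $N_i\subseteq\R^2$, an \emph{$i$-road} is a $\sigma_i$-Lipschitz function $\R\to\R$ whose graph lies in $N_i$. The maximum of two $i$-roads is an $i$-road. Distances between functions are taken in the supremum norm.

\begin{lemma}\label{lem:network}
There are an integer $C_0\geq3$, a constant $\kappa>0$, and random closed sets $N_i\subseteq\R^2$ for $i\geq1$, each a $V$-equivariant function of its own family of coins, such that {\rm(a)--(c)} hold almost surely and {\rm(d)} holds.
\begin{enumerate}
\item[\rm(a)] Each component of $\R^2\setminus N_i$ has diameter at most $C_0L_i$ and has the form $\{(t,s):\lambda^-(t)<s<\lambda^+(t)\}$, where $\lambda^-$ is a maximum and $\lambda^+$ a minimum of two affine functions of slopes $\pm\sigma_i$.
\item[\rm(b)] A vertical segment of length $H_i$ meets $N_i$ in at most $C_0$ points.
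\item[\rm(c)] Every $(\sigma_i/2)$-Lipschitz function is within $C_0H_i$ of an $i$-road.
\item[\rm(d)] For $p\in V$ and $n\geq1$, with probability at least $1-C_0L_i^2e^{-\kappa n}$ the part of $N_i$ within distance $2$ of $p$ is determined by finitely many coins within distance $C_0nL_i$ of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof we use the coordinates $\xi=t/L_i+s/H_i$ and $\eta=t/L_i-s/H_i$ and their supremum metric. Every point of the plane is within distance $1$ of $V$. Let $B\geq2$ be the number of vertices within distance $1$ of a given vertex. At most $16B$ are within distance $2$.

We choose a set of markers in rounds. A vertex is \emph{uncovered} at the start of a round if no marker is within distance $2$ of it. In each round every vertex tosses a coin with success probability $1/B$. A vertex $p$ becomes a marker if it is within distance $1$ of an uncovered vertex and is the only successful vertex within distance $1$ of $p$. Distinct markers are then more than $1$ apart. An uncovered vertex $q$ becomes covered if exactly one vertex within distance $2$ of $q$ succeeds and that vertex is within distance $1$ of $q$. This has probability at least $(1-1/B)^{16B}\geq4^{-16}$. So almost surely every point of the plane ends up within distance $3$ of a marker.

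Draw two axis-parallel segments of length $60$ centered at each marker, forming a \emph{cross}. Any axis-parallel segment of length $7$ meets the interior of a perpendicular segment of a cross. Prolong each end of each segment, by at most $7$, until it first lies in the interior of a perpendicular segment of one of the original crosses. Let $N_i$ be the union of the prolonged segments. No component of its complement has a reflex angle, so the components are rectangles, with sides at most $7$. This gives (a). Part (b) follows from the separation of the markers.

For (c), take the points of the graph at the times $14nL_i$, $n\in\Z$. From each to the next, both $\xi$ and $\eta$ increase by an amount in $[7,21]$. Choose a marker within distance $3$ of each point. From each marker to the next, both coordinates increase by an amount in $[1,27]$. Their crosses therefore contain an increasing staircase through all these markers. It is the graph of an $i$-road within $O(H_i)$ of the given function.

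For (d), the part of $N_i$ in question depends only on the markers at bounded distance from $p$. These are final as soon as a certain set of $O(L_i^2)$ vertices at bounded distance from $p$ is covered. Each vertex is still uncovered after $n$ rounds with probability at most $(1-4^{-16})^n$. The state of a vertex after $n$ rounds depends only on the coins of these rounds within distance $3n+2$.
\end{proof}

Put
\[
e_i=2C_0H_i,\qquad m_i=30\,i\,e_{i-1}.
\]
A component $\Phi$ of $\R^2\setminus N_i$ is a \emph{cell of level $i$}. Let $\delta_i(p)$ be the distance from $p$ to $N_i$ along the vertical line through $p$, and let
\[
\Phi[m]=\{p\in\Phi:\delta_i(p)>m\}=\{(t,s):\lambda^-(t)+m<s<\lambda^+(t)-m\}.
\]
The cell is \emph{wide} if $\Phi[7m_i]\neq\varnothing$.

\begin{lemma}\label{lem:round}
Let $i\geq0$ and let $\psi$ be $(\sigma_i/2)$-Lipschitz. There is a path $\rd_i(\psi)$ within $e_i$ of $\psi$ which, for each $1\leq l\leq i$, is within $e_{l-1}$ of an $l$-road.
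\end{lemma}

\begin{proof}
An $l$-road is $(\sigma_{l-1}/2)$-Lipschitz. So by Lemma~\ref{lem:network}(c) we can approximate $\psi$ by an $i$-road, this by an $(i-1)$-road, and so on down to a $1$-road. Finally, at each integer time round down to the nearest vertex. This gives a path and moves the function by at most $3\leq C_0H_0$. The estimates follow from $H_0+\dots+H_l\leq2H_l$.
\end{proof}

\begin{defn}\label{def:frame}
Let $D\geq2$ be an integer, let $\Phi$ be a cell of level $k$, and put $J=\lfloor k^2/5\rfloor$. A \emph{frame} in $\Phi$ consists of paths
\[
f=f_0\leq f_1\leq\dots\leq f_J\qquad\text{and}\qquad g=g_0\geq g_1\geq\dots\geq g_J
\]
on a common interval, with graphs in $\Phi[2m_k]$, satisfying the conditions below. We count time from the left end of the interval and write it as $[0,T]$.
\begin{enumerate}
\item[(F1)] $H_{k-1}\leq T\leq2^{k^2}$. Also $f\leq g$, with equality at $0$ and $T$, and $\Phi[7m_k]$ lies strictly between the graphs of $f$ and $g$.
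\item[(F2)] No vertex lies on more than three of the $f_j$.
\item[(F3)] Let $1\leq j\leq J$. Then $f_j\leq f+D^j$, and $f_j\leq g$ on $[D^j,T-D^j]$. The paths $f_{j-1}$ and $f_j$ meet at one of any $D^j$ consecutive integer times in $[0,T]$.
\item[(F4)] For $1\leq l<k$ we have $\delta_l\leq6e_{l-1}$ on the graph of $f$, and $\delta_l\leq m_l$ on the graph of each $f_j$. Moreover $|f(t)-f(t')|\leq|t-t'|/4+12e_0$.
\item[(F5)] The mirror images of (F2)--(F4) hold for $g$ and the $g_j$.
\end{enumerate}
\end{defn}

\begin{lemma}\label{lem:frame}
There is a $D$ such that, for all large $k$, every wide cell of level $k$ has a frame.
\end{lemma}

\begin{proof}
Write $m=m_k$. Let $I=[0,T]$ run from the least to the greatest integer at which $\lambda^+-\lambda^-\geq8m$. The function $\lambda^+-\lambda^-$ is concave and $\frac12$-Lipschitz, and somewhere exceeds $14m$. So it is at least $8m$ on $I$ and at most $8m+1$ at the ends of $I$. Also $H_{k-1}\leq m\leq T\leq C_0L_k\leq2^{k^2}$ for large $k$. We define all paths on $\R$ and restrict them to $I$ at the end.

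\emph{The brackets.} Let $f=\rd_{k-1}(\lambda^-+3m)$ and $h_{k-1}=\rd_{k-1}(\lambda^+-6m)$. Since $m\geq30e_{k-1}$, we have $h_{k-1}\leq f$ at the ends of $I$. For $1\leq l<k$ fix an $l$-road $f^{(l)}$ within $e_{l-1}$ of $f$. For $0\leq i\leq k-2$ put
\[
\varphi_i(t)=\min\{\sigma_{i+1}\dist(t,\R\setminus I),\,5e_i\}-2e_i,\qquad
h_i=\rd_i\bigl(f^{(i+1)}+\varphi_i\bigr).
\]
This is defined because $2\sigma_{i+1}=\sigma_i/2$, and $|h_i-f-\varphi_i|\leq2e_i$. In particular $h_i\leq f+5e_i$ everywhere, and $h_i\leq f$ at the ends of $I$. Let $g=\max\{f,h_0,\dots,h_{k-1}\}$. Then (F1) holds, and for $i\leq k-2$
\begin{equation}\label{eq:open}
g\geq f+e_i\quad\text{on }[\,5e_i4^{i+1},\ T-5e_i4^{i+1}\,].
\end{equation}

Let $1\leq l<k$. The path $\max\{f,h_l,\dots,h_{k-1}\}$ is within $e_{l-1}$ of a maximum of $l$-roads, and $g$ exceeds it by at most $5e_{l-1}$. Therefore
\begin{equation}\label{eq:good}
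\text{each of $f$ and $g$ is within $6e_{l-1}$ of an $l$-road, for }1\leq l<k.
\end{equation}
This gives the statements about $f$ and $g$ in (F4) and (F5).

\emph{The digits.} We construct the $f_j$ using only \eqref{eq:open} and \eqref{eq:good}, so that the mirror construction gives the $g_j$. For $1\leq i\leq k/2$ and a $\sigma_{i+1}$-Lipschitz function $\varphi$, let $P_i(\varphi)$ be obtained by adding $\varphi$ to the $(i+1)$-road for $f$ in \eqref{eq:good} and applying $\rd_i$. Then
\[
|P_i(\varphi)-f-\varphi|\leq7e_i .
\]
We observe that
\begin{equation}\label{eq:near}
\delta_l\leq m_l\text{ for }1\leq l<k,\text{ at all points of }P_i(\varphi)\text{ where }|P_i(\varphi)-f|\leq22ie_i .
\end{equation}
For $l\leq i$ this follows from Lemma~\ref{lem:round}. For $l>i$ it follows from \eqref{eq:good}, since $22ie_i+6e_{l-1}\leq m_l$.

Let $f_2,f_4,\dots$ list the paths $P_i(15ne_i)$, for $1\leq n\leq i\leq k/2$, in lexicographic order of $(i,n)$. The height of such a path above $f$ is between $(15n-7)e_i$ and $(15n+7)e_i\leq22ie_i$. Since $22ie_i<8e_{i+1}$, we get $f_0<f_2<f_4<\cdots$ everywhere.

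Suppose $f_{2j}=P_i(15ne_i)$. Let $\zeta$ be a sawtooth function of slopes $\pm\sigma_{i+1}$, oscillating between $-7e_i$ and $29ie_i$, with extrema at integer times. Put
\[
f_{2j-1}=\max\bigl\{f_{2j-2},\min\{P_i(\zeta),f_{2j}\}\bigr\}.
\]
This path meets $f_{2j-2}$ at each minimum of $\zeta$ and meets $f_{2j}$ at each maximum. The period of $\zeta$ is at most $72ie_i4^{i+1}$.

We have defined $\lfloor k/2\rfloor(\lfloor k/2\rfloor+1)\geq J$ paths above $f_0$, and we keep the first $J$. Condition (F2) holds because the paths of even index are disjoint. The rest of (F4) follows from \eqref{eq:near}.

For (F3), suppose $f_j$ was defined using $P_i$. Then $j\geq1+i(i-1)/2\geq i^2/4$. We have $f_j-f\leq22ie_i\leq e_{i+2}$, and $i+2\leq k-2$ for large $k$. By \eqref{eq:open}, $f_j\leq g$ at the times in $I$ which are at least $5e_{i+2}4^{i+3}$ from its ends. This number and the period of $\zeta$ are both $2^{O(i^2)}$, hence at most $D^j$ for an absolute $D$.

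Finally, on $I$ all the paths lie between $f-e_{k-2}$ and $g+e_{k-2}$. There we have $f\geq\lambda^-+3m-e_{k-1}$ and $g\leq\max\{\lambda^-+4m,\lambda^+-5m\}\leq\lambda^+-4m$. So their graphs lie in $\Phi[2m]$.
\end{proof}

\section{A Finitary Solution}\label{sec:finitary}

We now prove part (2) of Theorem~\ref{main1}. With $D$ from Lemma~\ref{lem:frame}, put
\[
Q=D^8,\qquad M=4Q,\qquad\Pi=\Pi_M .
\]
Fix $k_0$ so large that Lemma~\ref{lem:frame} and the estimates below hold for $k\geq k_0$.

In each wide cell $\Phi$ of level $k\geq k_0$ choose the lexicographically first frame. This choice is equivariant and depends only on $\Phi$ and on the parts of $N_1,\dots,N_{k-1}$ in $\Phi$. Define integers $w,w'$ by
\[
3Q^w\leq T<3Q^{w+1},\qquad M^{w'}\leq w+1<M^{w'+1}.
\]
The first counter will have $w+1$ digits and the second $w'+1$. From (F1) we obtain
\begin{equation}\label{eq:w}
1\leq w'\leq w\leq J,\qquad D^{w'}\leq(w+1)^{1/8}\leq k^{1/4},\qquad Q^w>2\cdot4^k .
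\end{equation}

The straight wire $\rho$ cannot avoid the smaller cells, so we leave some of those empty. \emph{Discard} each cell of level $i\geq1$ containing a vertex with probability $2^{-i}$, using a new level $i$ coin at its lexicographically first vertex. Given the networks, these decisions are independent.

For each of the times $t=2Q^w-n2^k$, $1\leq n\leq2^k$, the \emph{lower ray} at $t$ starts at $(t,f(t))$ and follows rising edges until it first meets $f_{w'}$. By (F3), (F4) and \eqref{eq:w} this takes $O(k^{1/4})$ steps. The ray lies between $f$ and $f_{w'}$, within the time interval $(\frac32Q^w,2Q^w)$, and meets each of $f_0,\dots,f_{w'}$. On the ray we have
\begin{equation}\label{eq:ray}
\delta_l\leq k^{1/4}+6e_{l-1}\leq m_l\qquad\text{for }k^{1/4}\leq l<k .
\end{equation}
\emph{Upper rays} are defined by the mirror construction. A ray is \emph{clear} if every cell of level less than $k^{1/4}$ containing one of its vertices is discarded. A cell is \emph{active} if it is wide, has level at least $k_0$, is not discarded, and has a clear lower ray and a clear upper ray.

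\begin{lemma}\label{lem:clear}
Given the networks, a wide cell of level $k\geq k_0$ has a clear lower ray and a clear upper ray with probability at least $1-2^{-k^2}$.
\end{lemma}

\begin{proof}
The vertices of one ray lie in $O(k^{1/2})$ cells of level less than $k^{1/4}$. So the ray is clear with probability at least $2^{-O(k^{3/4})}$. Such cells have diameter $2^{O(\sqrt k)}$, so none meets two different lower rays. The $2^k$ lower rays are therefore clear independently, and all of them fail with probability at most $\exp(-2^{k-O(k^{3/4})})$. The upper rays are treated in the same way.
\end{proof}

For an active cell, the \emph{region} of the cell is the closed set between the graphs of $f$ and $g$. Its \emph{track} is the union of the paths of its frame, its first clear lower ray, and its first clear upper ray.

\begin{lemma}\label{lem:draw}
Let $\Phi$ be active and $\epsilon\in\Z/2$. One can put words on the edges of its track, and empty words elsewhere, so that {\rm(L1)} and {\rm(L2)} hold and the only brackets are an opening one along $f$ and a closing one along $g$, both of charge $\epsilon$. Only these charges depend on $\epsilon$.
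\end{lemma}

\begin{proof}
Create the two brackets at time $0$ and delete them at time $T$. We describe the unbarred wires. The barred ones are given by the mirror construction.

\emph{The first counter.} Let $I_0=[0,T]$, and $I_j=[Q^j,T-Q^j]$ for $1\leq j\leq w$. For $0\leq j\leq w$ let an $a$-wire $A_j$ follow $f_j$ during $I_j$. It is created, together with a $\beta$, at the start of $I_j$ and deleted at the end. Each $\alpha$ is absorbed by $A_0$ at the vertex where it is emitted. Call the intervals $[nQ^j,(n+1)Q^j)$ the \emph{$j$-blocks}. For $j\geq1$, in each $j$-block contained in $I_j$ let $A_{j-1}$ carry to $A_j$ at their first meeting. A meeting exists by (F3).

The load of $A_j$ increases at most once in each $j$-block. If $j<w$, the times at which it is reset cut $[0,T]$ into intervals of length at most $3Q^{j+1}$. If $j=w$, then $[0,T]$ itself has at most this length. Hence no load exceeds $3Q+1\leq M$.

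\emph{The second counter.} At time $Q^w$ create $b$-wires $B_0,\dots,B_{w'}$, which follow $f_0,\dots,f_{w'}$. Each of the $w+1$ letters $\beta$ travels with its $a$-wire until its turn comes. Starting at time $Q^w$ we treat them one after another. The letter on $f_j$ changes to $f_{j-1}$ at the next meeting of these paths, then to $f_{j-2}$, and so on. On reaching $f_0$ it is absorbed by $B_0$. Whenever the load of some $B_j$ reaches $M$, it carries to $B_{j+1}$ at their next meeting. When no carry is pending we go on to the next $\beta$.

This is counting in base $M$, and $B_{w'}$ never has to carry because $w+1<M^{w'+1}$. By (F3) each turn takes time at most $2\sum_{j=1}^wD^j\leq4D^w$. Since $4(w+1)D^w\leq Q^w/2$, all turns are over by time $\frac32Q^w$. Note that $[Q^w,2Q^w]\subseteq I_w$.

\emph{The ray.} At the start of the chosen lower ray the opening bracket loses its star and creates $\rho$. This letter follows the ray, erases each $B_j$ at their first meeting, and is deleted after erasing $B_{w'}$.

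By (F3) all these wires stay between $f$ and $g$. By (F2) an edge is used by at most three $a$-wires, three $b$-wires, four letters $\beta$ and one $\rho$. With the barred letters and the brackets, this makes at most $24$. On each edge write the opening bracket first and the closing bracket last, when they are present. Write the $A_j$ in increasing order of index, likewise the $B_j$, and their barred versions in decreasing order. Since the paths are ordered, the incoming and outgoing words at each vertex obey the same conventions. Thus, using (M6), the letters involved in each operation above can be made adjacent, and the result can be arranged into the outgoing word. This proves (L1), and (L2) is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}(2)]
We first show that active cells are plentiful, then assemble the solution, and finally estimate its coding radius.

\emph{Covering.} Let $E_i$ be the event that the origin lies in $\Phi[8m_i]$ for a cell $\Phi$ of level $i$ which is not discarded. By Lemma~\ref{lem:network}(b), the vertices with $\delta_i\leq8m_i$ have upper density $O(m_i/H_i)$ on each vertical line. By stationarity,
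\[
\Pr(\text{not }E_i)\leq q_i:=C_1i2^{-i}
\]
for a constant $C_1\geq1$. For $i\geq k_0$, let $G_i$ be the event that $E_i$ holds but $\Phi$ is not active. Lemma~\ref{lem:clear} gives $\Pr(G_i)\leq2^{-i^2}\leq q_1\cdots q_i$. By the Borel--Cantelli lemma, almost surely every vertex lies in $\Phi[8m_i]$ for an active cell $\Phi$ of each sufficiently large level $i$.

Let $U_k$ be the event that $E_i\setminus G_i$ holds for no $k_0\leq i\leq k$. On $U_k$, either all of $E_{k_0},\dots,E_k$ fail, or $G_j$ holds for the largest $j\leq k$ for which $E_j$ holds. The event $E_i$ depends only on the coins of level $i$, and $G_j$ only on those of levels at most $j$. Therefore
\begin{equation}\label{eq:tail}
\Pr(U_k)\leq\prod_{i=k_0}^kq_i+\sum_{j=k_0}^k\Pr(G_j)\prod_{i=j+1}^kq_i
=O(k\,q_1\cdots q_k)\leq\frac{2^{O(k\log k)}}{H_k}.
\end{equation}

\emph{The solution.} Let $\Phi$ and $\Phi'$ be active cells of levels $k>l$. The track of $\Phi$ misses $\Phi'[m_l]$. For the frame this is (F4) and (F5). For the rays it is \eqref{eq:ray} if $l\geq k^{1/4}$. If $l<k^{1/4}$, it holds because a clear ray has no vertex in $\Phi'$. On the other hand, the track and the region of $\Phi'$ lie in $\Phi'[2m_l]$. So the two tracks are more than $m_l$ apart on every vertical line. The region of $\Phi'$, being connected, is either inside the region of $\Phi$ or disjoint from it. Distinct active cells of the same level $l$ have disjoint regions, and their tracks are also more than $m_l$ apart on vertical lines.

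The \emph{parent} of an active cell $\Phi$ is the active cell of least level whose region properly contains that of $\Phi$. Almost surely all parents exist. Let $t(\Phi)$ be the time at which the frame of $\Phi$ begins. Apply Lemma~\ref{lem:draw} in every active cell $\Phi$, with charge
\[
\epsilon(\Phi)=t(\Phi)-t(\text{parent of }\Phi)\bmod2 .
\]
As the tracks are far apart, the resulting words satisfy (L1) and (L2). For a face $z$ centered at time $t$, let $\Phi_z$ be the active cell of least level whose region contains $z$, and put $c(z)=t-t(\Phi_z)\bmod 2$. These definitions involve only differences of times, so they are equivariant.

To check (L3), let $z,z'$ share an edge. The times of their centers differ by $1$. If the edge contains no bracket, or both brackets of one cell, then $z$ and $z'$ lie in the same regions and $c(z)+c(z')=1$. Otherwise the edge contains a single bracket, belonging to a cell $\Phi$ whose region contains, say, $z$ and not $z'$. Any other region containing one of the faces contains both. It then contains their common edge, so it has higher level and contains the region of $\Phi$. Hence $\Phi_z=\Phi$ and $\Phi_{z'}$ is its parent, which gives $c(z)+c(z')=1+\epsilon(\Phi)$. We have a solution of $\Pi$.

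\emph{The coding radius.} Suppose $U_k$ fails, so that the origin lies in $\Phi[8m_i]$ for an active $\Phi$ of level $i\leq k$. The two edges and the face stored at the origin lie in $\Phi[7m_i]$. Neither the brackets of $\Phi$ nor any track of higher level meets them. An active cell of lower level whose track meets them has its region inside that of $\Phi$, so its parent has level at most $i$. Thus the label of the origin, as well as the failure of $U_k$, is determined by the networks and the discarding coins of levels at most $k$ within distance $O(L_k)$ of the origin.

Apply Lemma~\ref{lem:network}(d) with $n=k^3$ to all these levels and vertices. Outside an event of probability $O(kL_k^4e^{-\kappa k^3})=O(1/H_k)$, this information is determined by finitely many coins within distance $r_k=C_2k^3L_k$, for a constant $C_2$. With \eqref{eq:tail} we get $\Pr(R>r_k)\leq2^{O(k\log k)}/H_k$. If $r_k\leq r<r_{k+1}$, then $r\leq2^{O(k)}H_k$ and $k=O(\sqrt{\log r})$. The stated bound follows.
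\end{proof}

\begin{rem}\label{rem:null}
In \cite{BBLW} a finitary solution must be a solution at every point of the free part of $[0,1]^\Gamma$, and finitely many coordinates of almost every point must determine its label without exception. Our solution can be so arranged, because each label is almost surely determined by finitely many coins. For an arbitrary input, call the label of a site \emph{forced} if it is almost surely constant given the outcomes of some finite set of coins. Any finite set of outcomes has positive probability, so by compactness the forced labels extend to a solution. It remains to choose one extension on each orbit having an unforced label, and these orbits form a null set.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{main2}]
Regard $\Pi$ as a problem on $\Gamma$ whose window lies in the subgroup $\Z^2$. Applying our rule on each coset gives a finitary solution. Now induce a free totally minimal rotation action from $\Z^2$ to $\Gamma$. The result is a free continuous action on a countable disjoint union of circles, one of which is clopen and carries the original action. By Theorem~\ref{main1}(1) it has no Baire measurable solution. Finally, every free Borel action of $\Gamma$ has an equivariant Borel map into $F(2^\Gamma)$ \cite[Theorem 1.1]{ST}. So there is no Borel solution on $F(2^\Gamma)$.
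\end{proof}

\section{Finite Expected Coding Radius}\label{sec:mean}

It remains to prove the positive half of Theorem~\ref{main3}. The next result is a Borel form of the speedup argument of Greb\'ik and Rozho\v{n} \cite{GR}. We claim no novelty for it, and include a proof for completeness.

\begin{thm}\label{thm:speed}
If a locally checkable labeling problem on $\Z^2$ has a finitary solution with $\liminf_{r\to\infty}r\Pr(R>r)=0$, then it is in $\BOREL(\Z^2)$.
\end{thm}

\begin{proof}
Let $X$ be a free Borel $\Z^2$-space, with the supremum metric on each orbit. Let $u\geq1$ bound the diameter of the window, and let $r\geq u$. By \cite{KST}, a Borel graph of maximum degree $\Delta$ has a Borel maximal independent set and a Borel $(\Delta+1)$-coloring. So there is a Borel set $Z\subseteq X$ which is maximal subject to its points being more than $r$ apart. There is also a Borel coloring of $Z$ with an absolute number $K$ of colors, in which points of the same color are more than $10r$ apart. Partition $X$ into finite tiles by assigning each point, in a Borel way, to a point of $Z$ within distance $r$.

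Given inputs from $[0,1]$ on an orbit, call a point \emph{settled} if the configuration seen from it is in $\Omega_r$, and in that case label it by $F_r$. For $z\in Z$ consider the ball of radius $3r$ about $z$. Let $B_z$ be the event that at least $r/u$ points of this ball are unsettled, or that the labels of its settled points do not extend to a solution on $\Z^2$. For independent uniform inputs the second alternative is null. So Markov's inequality gives $\Pr(B_z)\leq49ur\Pr(R>r)$. Choose $r$ so that this is less than $(2K)^{-K}$.

The event $B_z$ depends on the inputs within distance $4r$ of $z$. Hence it involves at most one tile of each color, and each tile is involved in at most $K$ events. Go through the colors in turn. On each tile of the current color, fix the inputs so that the conditional probability of every event involving that tile is multiplied by at most $2K$. By Markov's inequality the acceptable choices have measure at least $1/2$. A Borel set with sections of positive measure has a Borel uniformization \cite[\S 18.B]{K}, so the choices can be made in a Borel way. At the end every $B_z$ is decided and has conditional probability less than $1$. So none occurs.

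Join two unsettled points if they are within distance $u$. The component of an unsettled point $x$ stays within distance $r$ of $x$, since otherwise at least $r/u$ unsettled points would lie within distance $r$ of $x$. Its $u$-neighborhood is therefore within distance $3r$ of a point of $Z$. Give the component the first labeling which, together with the settled labels in this neighborhood, extends to a solution on $\Z^2$. A translate of the window meets at most one component. If it meets none, its constraint holds because no $B_z$ occurs. So we have a Borel solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
If $\theta\geq1$ and $\E R^\theta<\infty$, then $r\Pr(R>r)\to0$. So (3) implies (1) by Theorem~\ref{thm:speed}, and clearly (1) implies (2). The solution in Theorem~\ref{main1} has $\E R^\theta<\infty$ for every $\theta<1$, so (2) implies (3).
\end{proof}

\begin{rem}
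On $\Z^d$ with $d\geq3$ our example again has all moments of order less than $1$. We have not determined the critical moment in these dimensions.
\end{rem}

\end{document}
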